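\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\Sha}{\mathrm{III}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\covol}{covol}

\title{The maximal order of Tate--Shafarevich groups over $\F_q(t)$}
\author{Claude}
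\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $q$ and every $g\ge1$, we show that the maximal order of a finite Tate--Shafarevich group of a $g$-dimensional abelian variety over $\F_q(t)$ is $H^{1+c/\log\log H}$, where $H$ is the exponential height and $c$ lies between two positive constants. The lower bound is reached by explicit abelian varieties with geometric endomorphism ring $\Z$. In terms of the conductor we find the best constant, $\frac12\log 2$, for elliptic curves and for abelian varieties of small rank. For odd $q$ this gives a sharp form of de Weger's conjecture on the Goldfeld--Szpiro bound.
\end{abstract}

\section{Introduction}

Let $\F_q$ be a finite field of characteristic $p$ and let $K=\F_q(t)$. For an abelian variety $A/K$, write $h(A)$ for the differential height and $b(A)$ for the degree of the conductor, and put $H(A)=q^{h(A)}$ and $N(A)=q^{b(A)}$. The Tate--Shafarevich group $\Sha(A)$ is conjectured to be finite, and we ask how large it can be in terms of these invariants. Goldfeld and Szpiro \cite{GS} gave upper bounds for elliptic curves. In arbitrary dimension one has the following.

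\begin{theorem}[Hindry--Pacheco \cite{HP}]
If $A/K$ has dimension $g$ and $\Sha(A)$ is finite, then $|\Sha(A)|\ll_{q,g,\varepsilon}H(A)^{1+\varepsilon}$ for all $\varepsilon>0$.
\end{theorem}

Frobenius twists of a fixed elliptic curve show that the exponent $1$ is optimal for $g=1$, but they are all isogenous. Griffon and de Wit \cite{GdW} found pairwise non-isogenous elliptic curves with $|\Sha|=H^{1+o(1)}$ for odd $p$. Azon \cite{Az} found non-isotrivial abelian surfaces with $|\Sha|=H^{1+O(1/\log\log H)}$ for $p\ge7$; these are Jacobians of geometrically bielliptic curves. In higher dimension, see \cite{AGTT} for isotrivial examples and \cite{U19} for the product of $|\Sha|$ with the regulator. None of these estimates says whether $|\Sha|$ exceeds $H$, or by how much it can.

Our main result determines the order of magnitude of the $\varepsilon$, in every dimension and every characteristic.

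\begin{theorem}[= \ref{thm:upper}(i) + \ref{thm:lower}]\label{thm:main}
For every $q$ and every $g\ge1$ there are constants $c,C>0$ with the following properties.
\begin{enumerate}
\item[(i)] Every abelian variety $A/K$ of dimension $g$, with $\Sha(A)$ finite and $H(A)$ large enough, satisfies
\[|\Sha(A)|\le H(A)^{1+C/\log\log H(A)}.\]
\item[(ii)] There is an infinite sequence $(A_n)$ of pairwise non-isogenous, principally polarized abelian varieties of dimension $g$ over $K$, with $\End_{\overline K}(A_n)=\Z$ and $\Sha(A_n)$ finite, such that
\[|\Sha(A_n)|\ge H(A_n)^{1+c/\log\log H(A_n)}.\]
\end{enumerate}
\end{theorem}

In particular the $A_n$ are geometrically simple and non-isotrivial, and $|\Sha(A_n)|/H(A_n)$ tends to infinity. When the excess is measured by the conductor, we can give the constant.

\begin{theorem}[= \ref{thm:upper}(ii) + \ref{thm:lower}]\label{thm:sharp}
Let $A/K$ have dimension $g$ and finite $\Sha(A)$. Assume that $g=1$, or that $A(K)$ has rank $o\bigl(\log N/(\log\log N\cdot\log\log\log N)\bigr)$. Then, as $N=N(A)\to\infty$,
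\[
\log|\Sha(A)|\le\log H(A)+\Bigl(\frac{\log2}{2}+o(1)\Bigr)\frac{\log N}{\log\log N}+O(\log\log H(A)).
\]
The $A_n$ have rank $0$ and give equality, provided $(p,g)\ne(2,1)$. For $(p,g)=(2,1)$, equality holds for a sequence of isotrivial curves.
\end{theorem}

For elliptic curves with $j(E)\notin K^p$, Goldfeld and Szpiro proved $|\Sha(E)|\ll N(E)^{1/2+\varepsilon}$. The function field form of de Weger's conjecture \cite{dW}, stated for odd $p$ in \cite[Conjecture 2(ii)]{GdW}, predicts that the exponent $1/2$ is optimal. The exponent reached in \cite{GdW} is $1/4$.

\begin{corollary}\label{cor:deweger}
Let $p$ be odd. As $E/K$ runs over the elliptic curves with $j(E)\notin K^p$ and $\Sha(E)$ finite,
\[
\limsup_{N(E)\to\infty}\ \frac{\log|\Sha(E)|-\frac12\log N(E)}{\log N(E)/\log\log N(E)}=\frac{\log 2}{2}.
\]
The value is attained along the curves $y^2=x^3+(4t^{q^n}+2t)x^2+t^2x$ with $n$ even.
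\end{corollary}

For odd $p$, the variety $A_n$ is isogenous to the Jacobian of $y^2=f(x)(x-t)(x+t^{q^n})$, where $f$ is an odd polynomial. For $p=2$ we use Artin--Schreier analogues. An elementary character sum gives the following formula.

\begin{theorem}[= \ref{thm:L}]
If $(p,g)\neq(2,1)$, then $L(A_n,T)=\prod_o\bigl(1+(qT)^{|o|}\bigr)$, where $o$ runs over a set of about $q^n/2n$ Galois orbits in $\overline{\F}_q$.
\end{theorem}

Every orbit contributes a factor $2$ to the central value. The isogeny is chosen so that the Tamagawa numbers do not absorb these factors. For $g=1$ and $p$ odd, the construction differs by a sign from one of Concei\c c\~ao, Hall and Ulmer \cite{CHU}, in which the $L$-function vanishes to high order. Large Tate--Shafarevich groups of Legendre curves of high rank were computed in \cite{U14}.

The upper bounds start from the Chandee--Soundararajan estimate for central values \cite{CS,BCDGL}. When the rank $r$ is large, the special value carries an extra factor of size $(\log\log H)^r$. The main work is to show that the regulator compensates for it (Corollary \ref{cor:reg} and Proposition \ref{prop:regE}). For this we count points of small height, using bad reduction and a zero estimate. Arguments of this kind go back to Hindry and Silverman \cite{HS}, and were recently used in higher dimension and characteristic $0$ by Looper and Yap \cite{LY} and by Gao and Gu \cite{GG}. Here we must also handle wild ramification.

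We do not determine the best constant when $g\ge2$ and the rank is close to maximal, and we only treat the field $\F_q(t)$. The groups $\Sha(A_n)$ have large $p$-primary parts, unlike those of \cite{GdW}.

\section{The arithmetic of the abelian varieties $A_n$}

Implied constants depend on $q$ and $g$, and on the function $f$ fixed below. We write $c_v(A)$ for the Tamagawa numbers and $\tau(A)$ for their product.

\subsection{Constructing the curves $C_n$ and the varieties $A_n$}

Put $Q=q^n$, where \emph{$n$ is even if $p$ is odd, and odd if $p=2$}. If $p=2$, fix $c\in\F_q$ with $\Tr_{\F_q/\F_2}(c)=1$. Below, $f_0\in\F_q[x]$ is a fixed monic squarefree polynomial with $f_0(0)\ne0$. We define a curve $C_n/K$ and a homography $\sigma$ in three cases.
\begin{enumerate}
\item[(I)] \emph{$p$ odd.} Take $\deg f_0=g-1$, $f=xf_0(x^2)$, $\sigma(x)=-x$, and
\[C_n:\ y^2=f(x)(x-t)(x+t^Q).\]
\item[(II)] \emph{$p=2$, $g\ge2$.} Take $\deg f_0=\lfloor g/2\rfloor-1$ and $f=f_1+1/f_0(x^2+x)$, where $f_1=cx$ for even $g$ and $f_1=x^3+x$ for odd $g$. Take $\sigma(x)=x+1$ and
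\[C_n:\ y^2+y=f(x)+\frac tx+\frac{t^Q}{x+1}.\]
\item[(III)] \emph{$p=2$, $g=1$.} Take $f=c$, $\sigma(x)=1+1/x$, and
\[C_n:\ y^2+y=c+t(x+1)+\frac{t^Q}x.\]
\end{enumerate}
By Riemann--Hurwitz, $C_n$ has genus $g$. It has a rational point above $x=\infty$. Let $J_n$ be its Jacobian, and let $\mu$ be the order of $\sigma$. Thus $\mu=2$, except that $\mu=3$ in case (III).

In cases (II) and (III) we put $A_n=J_n$. In case (I), identify $J_n[2]$ with the even sets of branch points modulo complements. Let $\Gamma\subset J_n[2]$ be generated by $\{0,t\}$ and the $g-1$ pairs $\{\alpha,-\alpha\}$ of nonzero roots of $f$. This subgroup is Galois stable, isotropic and of order $2^g$. Hence $A_n=J_n/\Gamma$ is principally polarized.

\subsection{Arithmetic invariants of $A_n$}

\begin{proposition}\label{prop:inv}
We have $h(A_n)\ll Q$, and $c_v(A_n)=1$ for all but $O(1)$ places $v$.
\end{proposition}

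\begin{proof}
The isogeny $J_n\to A_n$ has degree prime to $p$, so $h(A_n)=h(J_n)$. After clearing denominators, $C_n$ is the generic fibre of a double cover $\mathcal W$ of $\PP^1_x\times\PP^1_t$ with structure sheaf $\OO\oplus\OO(-g-1,-Q-1)$. Let $\mathcal X\to\mathcal W$ be a resolution, and let $\pi$ denote the projections to $\PP^1_t$. The Lie algebra of the N\'eron model of $J_n$ is $R^1\pi_*\OO_{\mathcal X}$ \cite[\S\S8.4, 9.5]{BLR}. It receives a generically bijective map from $R^1\pi_*\OO_{\mathcal W}=\OO(-Q-1)^g$. So $h(J_n)\le g(Q+1)$.

If $p=2$, the reduction is good away from $0$ and $\infty$. In case (I), let $v$ be a finite place not dividing $f(t)$. The reduction is good unless $v\mid t^Q+t$. If $v\mid t^Q+t$, only the branch points $t$ and $-t^Q$ collide, and they do so to order one. The fibre is then irreducible with one node, of thickness $2$. Hence $J_n$ has geometric component group $\Z/2$, and that of $A_n$ is a $2$-group.

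By the Picard--Lefschetz formula, a suitable generator $\gamma$ of tame inertia acts on $T_2J_n$ by $x\mapsto x+2\langle x,\delta\rangle\delta$, where $\delta$ reduces to $\{t,-t^Q\}\in J_n[2]$. This class pairs nontrivially with $\{0,t\}\in\Gamma$. It follows that $(\gamma-1)T_2A_n=\Z_2\delta$. It also follows that the class is not in $\Gamma$, so $\delta/2\notin T_2A_n$. The component group of $A_n$ is the torsion subgroup of $T_2A_n/(\gamma-1)T_2A_n$ \cite[IX, \S11]{SGA}, and is therefore trivial.
\end{proof}

\subsection{Endomorphisms}

In cases (I) and (II), replace $t^Q$ by a new variable $s$. This gives a family $\mathcal C\to U$ of smooth curves, where $U\subset\mathbb A^2_{t,s}$ is defined by $f(t)f(s)(t+s)\neq0$ in case (I) and by $ts\ne0$ in case (II).

\begin{lemma}\label{lem:mono}
For all large primes $\ell$, the geometric monodromy of this family modulo $\ell$ is $\Sp_{2g}(\F_\ell)$.
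\end{lemma}

\begin{proof}
In case (I) this already holds on a line $s=s_0$, by Yu's theorem \cite[Theorem 4.1]{Hall}.

In case (II) we compute the fourth moment of the Frobenius traces over a finite field $\F$. Summing over $t$ and $s$ leaves the quadruples $(x_i)$ with $\sum1/x_i=\sum1/(x_i+1)=0$. With $u_i=1+1/x_i$, these conditions read $\sum u_i=\sum1/u_i=0$. They say that $\prod(X-u_i)$ is a square, so the $x_i$ are equal in pairs and $\sum f(x_i)=0$. The normalized fourth moment therefore tends to $3$. By Larsen's alternative \cite[Theorem 1.1.6]{Katz}, the geometric monodromy group is $\Sp_{2g}$ or is finite.

Along $t=0$ the fibre is irreducible with one node, so the Jacobian is semistable there with toric rank one. The monodromy is thus infinite, and the generic Jacobian has geometric endomorphism ring $\Z$. Over a finitely generated field, a polarized abelian variety with these two properties has mod $\ell$ Galois image containing $\Sp_{2g}(\F_\ell)$ for almost all $\ell$ \cite{AGP}. Since $\Sp_{2g}(\F_\ell)$ is perfect, the same holds for the geometric image.
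\end{proof}

\begin{proposition}\label{prop:end}
For large $n$ we have $\End_{\overline K}(A_n)=\Z$.
\end{proposition}

\begin{proof}
In case (III), the $j$-invariant is $t^{-2Q-2}$, which is nonconstant. In the other cases we specialize, in the manner of Chavdarov \cite{Cha}. Galois acts on $\End_{\overline K}(J_n)$ through a finite group whose exponent divides some $m=m(g)$. Fix a prime $\ell$, large in terms of $m$ and large enough for Lemma \ref{lem:mono}.

The map $(t,s,x)\mapsto(s,t,\sigma x)$ lifts to an automorphism $\iota$ of $\mathcal C$ over $\overline\F_q$. The square of $\iota\circ\mathrm{Fr}_Q$ is $\mathrm{Fr}_Q^2$ up to the hyperelliptic involution. So $\iota\circ\mathrm{Fr}_Q$ is the Frobenius of a form $\mathcal C'\to U'$ over $\F_Q$, which becomes isomorphic to $\mathcal C\to U$ over $\F_{Q^4}$. The points of $U'(\F_Q)$ are the points $(t_0,t_0^Q)\in U$ with $t_0\in\F_{Q^2}$, and the fibres there are specializations of $C_n$.

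Apply Chebotarev's theorem to $U'$. Its error term depends only on the geometric cover, which is independent of $n$. Thus, for large $n$, every $\gamma\in\mathrm{GSp}_{2g}(\F_\ell)$ with multiplier $Q$ is a Frobenius element. A conjugate of $\gamma^4$ then lies in the Galois image on $J_n[\ell]$, and a conjugate of $\gamma^{4m}$ commutes with all endomorphisms.

We make two choices of $\gamma$. First take it diagonal, such that $\gamma^{4m}$ has a simple eigenvalue in $\F_\ell$. Then every endomorphism has an eigenvalue in $\F_\ell$. Next take multiplication by an element of $\F_{\ell^{2g}}$ of norm $Q$ to $\F_{\ell^g}$. There are $\ell^g+1$ such elements, and only $O(\ell^{2g/3})$ of them have their $4m$-th power in a proper subfield. So we can arrange that $\gamma^{4m}$ acts irreducibly. Every endomorphism is then scalar on $J_n[\ell]$. Since $\End_{\overline K}(J_n)/\ell$ acts faithfully on $J_n[\ell]$, the endomorphism ring has rank one.
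\end{proof}

\section{The $L$-function of $A_n$}

\subsection{The $L$-function and the BSD formula}

Let $A/K$ have dimension $g$. By Grothendieck and Deligne, $L(A,T)=P_1(T)/(P_0(T)P_2(T))$, where the inverse roots of $P_i$ have absolute value $q^{(i+1)/2}$. Moreover
\begin{equation}\label{eq:deg}
\deg P_0=\deg P_2\le2g,\qquad \deg P_1=b(A)-4g+2\deg P_0\le b(A).
\end{equation}
Let $r$ be the order of vanishing at $T=q^{-1}$, and let $L^*(A)$ be the value of $L(A,T)/(1-qT)^r$ there. The rank of $A(K)$ is at most $r$, with equality if and only if $\Sha(A)$ is finite. In that case \cite{KT}
\begin{equation}\label{eq:BSD}
|\Sha(A)|=H(A)\,L^*(A)\,\frac{|A(K)_\tor|\,|A^\vee(K)_\tor|}{q^g\,\tau(A)\Reg(A)}.
\end{equation}
The height pairing is normalized to take rational values.

\subsection{Orbits}

For a finite extension $\F/\F_q$, let $\eta_\F$ be the quadratic character if $p$ is odd, and the character $u\mapsto(-1)^{\Tr_{\F/\F_2}u}$ if $p=2$. Let $Z_n\subset\overline\F_q$ be the set of solutions of $z^Q=\sigma(z)$, with the zeros of $f$ removed in case (I) and the poles of $f$ removed in case (II). Let $\nu_n$ be the number of Galois orbits in $Z_n$.

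\begin{lemma}\label{lem:orbits}
We have $|Z_n|=Q+O(1)$ and $\nu_n\sim Q/(\mu n)$. For every $z\in Z_n$ we have $\eta_{\F_q(z)}(-f(z))=-1$.
\end{lemma}

\begin{proof}
The equation is separable of degree $Q$ or $Q+1$. Fixed points of $\sigma$ lie in $Z_n$ only in case (III), and there are at most two. For any other $z\in Z_n$, the $Q$-Frobenius has order $\mu$ on the orbit of $z$. So $z$ has degree $\mu m$, where $m\mid n$ and $\mu\nmid n/m$, and $z^{q^m}=\sigma^j(z)$ for some $0<j<\mu$. Only $O(q^{n/2})$ points have $m<n$, which gives the estimate for $\nu_n$.

In case (I), $m$ is even and $w=-f(z)$ satisfies $w^{q^m-1}=-1$. Hence $w^{(q^{2m}-1)/2}=(-1)^{(q^m+1)/2}=-1$.

In case (II), $m$ is odd. The trace of $f(z)$ to $\F_{q^m}$ is $f(z)+f(z+1)$, which equals $c$ or $z^2+z$. The trace of this element to $\F_2$ is $m\Tr_{\F_q/\F_2}(c)=1$ or $z^{q^m}+z=1$ respectively.

In case (III), the degree of $z$ divides $3n$ and is therefore odd, so $c$ has absolute trace $1$ in $\F_q(z)$.
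\end{proof}

\subsection{Explicit expression for $L(A_n,T)$}

\begin{theorem}\label{thm:L}
Let $o$ run over the Galois orbits in $Z_n$. Then
\[
L(A_n,T)=\prod_o\bigl(1+(qT)^{|o|}\bigr)
\]
in cases (I) and (II). In case (III) the product must be divided by $1+qT$. Consequently $A_n$ has rank $0$, the group $\Sha(A_n)$ is finite, $b(A_n)=Q+O(1)$, and $L^*(A_n)$ equals $2^{\nu_n}$ or $2^{\nu_n-1}$.
\end{theorem}

\begin{proof}
Fix $n$, let $\F=\F_{q^k}$, and write $\eta=\eta_\F$. Let $R(x,t)$ be the right-hand side of the equation of $C_n$. For $t\in\F$ put $S(t)=\sum_x\eta(R(x,t))$, where $x$ runs over $\F$ minus the poles of $R$. At a smooth fibre the trace of Frobenius is $-S(t)$. At the finitely many other fibres, $S(t)$ and the local trace are both $O(q^{k/2})$. The only exception is $S(0)=(-1)^k(q^k-1)$ in case (III).

We sum over $t$ first, using the bijection $u=t^Q$. In case (I),
\[
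\sum_t\eta\bigl((x-t)(x+t^Q)\bigr)=\sum_u\eta\bigl((x^Q-u)(x+u)\bigr)=\eta(-1)\bigl(q^k\,\mathbf 1_{x^Q=-x}-1\bigr).
\]
For $p=2$ we have $\sum_t\eta(\alpha t+\beta t^Q)=q^k\,\mathbf 1_{\alpha^Q=\beta}$. In all cases, Lemma \ref{lem:orbits} and the Weil bound give
\[
\sum_{t\in\F}S(t)=q^k\sum_{z\in Z_n\cap\F}(-1)^{k/\deg z}+O(q^{k/2}).
\]
The main term is the $k$-th power sum of the inverse roots of $\prod_o(1+(qT)^{|o|})$. A finite sum $\sum m_\alpha\alpha^k$ which is $O(q^{k/2})$ has no term with $|\alpha|>q^{1/2}$. So the trace formula shows that $P_2=1$, hence $P_0=1$, and that $P_1$ is as stated. In case (III), the term $S(0)$ removes one inverse root $-q$. The last assertions follow from \eqref{eq:deg} and the discussion after it.
\end{proof}

\section{Analytic estimates on the special value}

In this section $A/K$ is any abelian variety of dimension $g$, and $r$ is its analytic rank. The first estimate below is Brumer's \cite{Bru}. The second uses the extremal majorant of Carneiro and Vaaler \cite{CV}, as in \cite{CS,BCDGL}. We rebuild that majorant because we need its value at $1$.

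\begin{proposition}\label{prop:analytic}
Let $b\ge b(A)$ and $M=\lfloor2\log_q(b/\log^2b)\rfloor$. As $b\to\infty$, uniformly in $A$,
\[
r\le(1+o(1))\frac bM,\qquad \log L^*(A)\le(\log2+o(1))\frac bM+r\log M.
\]
\end{proposition}

\begin{proof}
Write $P_1(T)=\prod_j(1-qz_jT)$ with $|z_j|=1$. There are at most $b$ factors. The trace formula gives $\sum_jz_j^k\ll q^{k/2}$, and we have $q^{M/2}\le b/\log^2b$. Summing the Fej\'er kernel $M^{-1}|1+z+\dots+z^{M-1}|^2$ over the $z_j$ gives $rM\le b+O(q^{M/2})$.

Let $\mathcal P_\rho(z)=(1-\rho^2)/|1-\rho z|^2$. For $|z|=1$ and $z\neq1$ we have $\log|1-z|=\int_0^1(1-\mathcal P_\rho(z))\frac{d\rho}{2\rho}$. The function
\[
m_\rho(z)=\mathcal P_\rho(z)\frac{|1-\rho^Mz^M|^2}{(1+\rho^M)^2}=\sum_{|k|<M}\frac{\rho^{|k|}-\rho^{2M-|k|}}{(1+\rho^M)^2}\,z^k
\]
is at most $\mathcal P_\rho(z)$. Therefore
\[
\log|1-z|\le V(z):=\int_0^1(1-m_\rho(z))\frac{d\rho}{2\rho}=\frac{\log2}M-\sum_{k=1}^{M-1}u_k\operatorname{Re}z^k,
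\]
where $0\le u_k\le\frac1k-\frac1{2M-k}$. The sum of these upper bounds is $\log M+\gamma_0-\log2+o(1)$, where $\gamma_0<\log 2$ is Euler's constant. So $V(1)\ge-\log M$ for large $M$. Finally
\[
\log L^*(A)=\sum_{z_j\ne1}\log|1-z_j|+O(1)\le\sum_jV(z_j)-rV(1)+O(1),
\]
and $\sum_jV(z_j)\le(b/M)\log2+O(q^{M/2})$.
\end{proof}

\section{Bad reduction and the height}\label{sec:height}

In this section and in \S\ref{sec:small}, the variety $A/K$ has dimension $g$ and a principal polarization $\lambda$, and $h=\max(h(A),3)$.

Let $\ell_0=3$, or $\ell_0=4$ if $p=3$. Put $K'=K(A[\ell_0])$, $F=\overline\F_q(t)$ and $F'=FK'$. Then $[K':K]\ll1$. Over $K'$ the variety $A$ is semistable \cite[IX, 4.7]{SGA} and all its endomorphisms are defined \cite{Sil}, hence so are all its abelian subvarieties. The Hodge bundle $\omega'$ of the N\'eron model over $F'$ satisfies $0\le\deg\omega'\le[F':F]\,h(A)$.

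At each place $v$ of $F$ we normalize the absolute value by $\log|\pi_v|=-1$. Sums over the places $w$ of a finite extension of $F$ are weighted by the local degrees, with total weight $1$ above each $v$.

Let $L=((1,\lambda)^*\mathcal P)^{\otimes2}$, where $\mathcal P$ is the Poincar\'e bundle. It is symmetric and very ample, and we give its powers their canonical metrics. The canonical height is $\hat h(P)=2\langle P,\lambda P\rangle$. For a section $s$ of $L^k$ with $s(P)\neq0$ we have $k\hat h(P)=-\sum_w\log\|s(P)\|_w$. We write $\|s\|_w$ for the supremum norm over $\overline{F_v}$-points, and $\hgt(s)=\sum_w\log\|s\|_w$.

\subsection{Sections of small height}

\begin{lemma}\label{lem:sections}
\emph{(a)} At all but $O(h)$ places of $F'$, the reduction of $A$ is good and has the same $p$-rank as $A$.

\emph{(b)} If $k=m^2$ with $m$ prime to $2p$, then $H^0(A_{\overline F},L^k)$ is spanned by sections with $\hgt(s)\le C_0h$, where $C_0$ depends only on $q$ and $g$.
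\end{lemma}

\begin{proof}
Let $S$ be the moduli scheme over $\overline\F_q$ with level $\ell_0$ structure. The Hodge bundle is ample on its minimal compactification \cite[V.2]{FC}. A modular form of bounded weight which does not vanish at $A$ gives a nonzero section of a bounded power of $\omega'$, so it has $O(h)$ zeros. The boundary together with the locus of $p$-rank less than a given integer is cut out by finitely many forms. This proves (a).

Cover $S$ by finitely many affine open sets $\{\theta\ne0\}$, with $\theta$ a modular form, over which the sections of the universal $L$ have a basis $(s_j)$. Choose one that contains the moduli point of $A$, and let $x$ be the affine coordinates of that point. They are quotients of forms by powers of $\theta$, so $\sum_w\log^+|x|_w\ll h$.

The sections $[2]^*s_j$ of $L^4$ have no common zero. By the Nullstellensatz over our affine set,
\[
\max_j\|s_j(P)\|_w^4\le\max(1,|x|_w)^{O(1)}\max_j\|s_j(2P)\|_w .
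\]
Taking suprema gives $\log\|s_j\|_w\le O(\log^+|x|_w)$, which proves (b) for $k=1$. In general $H^0(L^{m^2})=\bigoplus_{a\in A[m]}[m]^*t_a^*H^0(L)$. The isomorphisms $[m]^*t_a^*L\simeq L^{m^2}$ preserve the canonical metrics up to local constants, whose logarithms sum to $0$ because $a$ is torsion. So they preserve $\hgt$.
\end{proof}

\subsection{Fourier expansions}\label{sec:fourier}

Let $B\subset A$ be an abelian subvariety defined over $K$. Put $d=\dim B$ and $D=h^0(B,L)$. Fix a place $w$ of $F'$ above $v$, and put $\epsilon_w=-\log|\pi_w|\asymp1$. Let $G$ and $\Phi_w$ be the identity component and the component group of the special fibre of the N\'eron model of $B$ at $w$. We recall the following from \cite{BL}, \cite[II--III]{FC} and \cite{FRSS}.

The variety $B$ is the analytic quotient $E/Y$, where $E$ is an extension of an abelian scheme $B_0$ by a split torus with character group $X$, of rank $\rho$. The special fibre of $E$ is $G$. The bundle $L$ identifies $Y$ with a subgroup of $4X$, and the monodromy pairing makes $X_\R$ a Euclidean space with $|y|^2\in\Z$ for $y\in Y$. It also gives an ample bundle $L_0$ on $B_0$, algebraically equivalent to a fourth power. We have
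\[
D=[X:Y]\,h^0(L_0),\qquad \covol(X)^2=|\Phi_w|/[X:Y].
\]
There is a homomorphism $\trop:B(\overline{F_v})\to X_\R/Y$, whose kernel consists of the points that reduce into $G$.

A section $s$ of $L^k$ has an expansion $\sum_{u\in X}s_u$ with $s_u\in H^0(B_0,L_0^k\otimes E_u)$, where $E_u\in\operatorname{Pic}^0(B_0)$. The $s_u$ for $u$ in a set of representatives of $X/kY$ are arbitrary and determine the others. For rational $y$,
\begin{equation}\label{eq:fourier}
\inf_{\trop P=y}\bigl(-\log\|s(P)\|_w\bigr)=\min_{u\in X}\Bigl(a_u(s)+\frac{\epsilon_w}{2k}|u+ky|^2\Bigr).
\end{equation}
Here $a_u(s)$ depends only on $u$ modulo $kY$, and is $+\infty$ when $s_u=0$. In particular the supremum norm of $s$ on $B$ is $\exp(-\min_ua_u(s))$.

The supremum norm on $\trop^{-1}(0)$ is the norm $\|\cdot\|_G$ at the generic point of $G$, which is multiplicative. If $\|s\|_G=1$, the reduction of $s$ on $G$ is the sum of the reductions of those $s_u$ which attain the minimum in \eqref{eq:fourier} for $y=0$.

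\begin{lemma}\label{lem:phi}
For $B=A$ we have $\sum|\Phi_w|^{1/g}\ll h$, where the sum is over the places of bad reduction of $A$ over $F'$.
\end{lemma}

\begin{proof}
Take a nonzero section $s$ of $L$ with $\hgt(s)\le C_0h$. If $a\in A[m]$ and $s(a)\ne0$, then $\hat h(a)=0$ and \eqref{eq:fourier} give $\sum_w\operatorname{dist}(\trop a,X)^2\ll h$. Average over $a$ and let $m\to\infty$, with $m$ prime to $p$. Only $O(m^{2g-2})$ of the points $a$ are zeros of $s$, and $\trop$ maps $A[m]$ onto $m^{-1}Y/Y$. So the $w$-term tends to the mean of $\operatorname{dist}(\cdot,X)^2$ on $X_\R/X$. By comparing volumes, this mean is $\gg\covol(X)^{2/\rho}\gg|\Phi_w|^{1/\rho}$.
\end{proof}

\subsection{Conductor, torsion and component groups}

Let $\ff_v$ be the conductor exponent of $B$ at $v$. Let $I_0\supset I_1\supset\cdots$ be the lower ramification groups of $F'_w/F_v$; they act on $G$. An element acting trivially on $G$ acts unipotently on the Tate module of $B$. By the definition of the Swan conductor, one of the following holds when $\ff_v>0$.
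\begin{enumerate}
\item[(S)] $I_0$ acts trivially on $G$, and $1\le\ff_v=\rho\le g$.
\item[(R)] For some $i\ge0$ with $\ff_v\le2g(i+1)$, an element $\gamma\in I_i$ acts nontrivially on $G$.
\end{enumerate}

Let $\Lambda\subset A(K)$ be the subgroup of points that reduce into the identity component at every place of $F'$. Estimates of the following kind appear in \cite{HP}. We give a proof that needs no assumption on $p$.

\begin{proposition}\label{prop:bounds}
We have $b(A)\ll h$, $\ \log|A(K)_\tor|\ll\log h$, and $\log[A(K):\Lambda]\ll h/\log h$.
\end{proposition}

\begin{proof}
Take $B=A$. The places of type (S) contribute $O(h)$ to $b(A)$, by Lemma \ref{lem:sections}(a).

At a place of type (R), let $\varphi$ be the base change map from the N\'eron model over $\OO_v$ to the one over $\OO_w$, written in formal coordinates $z$ at the origin. Let $e_w$ be the $w$-adic valuation of $\det d\varphi$. Then
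\[\sum_w e_w\ll[F':F]\,h(A)-\deg\omega'\ll h,\]
so it suffices to prove $i+1\ll e_w$.

Modulo $\pi_w^{i+1}$ the element $\gamma$ acts linearly over the base, and $\psi(z)=\gamma(z)-z$ satisfies $\psi\circ\varphi\equiv0$. By the inverse function theorem, $\varphi(\theta(z))=\pi_w^{2e_w}z$ for some integral power series $\theta$. Hence $\psi(\pi_w^{2e_w}z)\equiv0$ modulo $\pi_w^{i+1}$.

Let $m\ll1$ be the order of $\gamma$. On $G_1=(\gamma-1)G\ne0$ we have $1+\gamma+\dots+\gamma^{m-1}=0$. So the fixed subscheme of $\gamma$ in $G_1$ is killed by $m$, and has order at most $m^{2g}$. If $p^j>m^{2g}$, then $\gamma$ is therefore not the identity on the kernel of the $p^j$-Frobenius of $G$. This means that $\psi$ has a unit coefficient in some degree $\le gp^j$. We obtain $i+1\le2gp^je_w\ll e_w$, and thus $b(A)\ll h$.

Together with Lemma \ref{lem:sections}(a), this shows that $K$ has a place of degree $O(\log h)$ where the reduction is good and has the same $p$-rank as $A$. At such a place the connected part of $A[p^m]$ has infinitesimal generic fibre. So reduction is injective on $A(K)_\tor$, and the Weil bound gives the second estimate.

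For a place $v$ of $K$, let $\phi_v$ be the common order of the groups $\Phi_w$ above it. These places $w$ are conjugate over $K$, so $[A(K):\Lambda]\le\prod_v\phi_v$. Lemma \ref{lem:phi} gives $\sum_{\phi_v>1}\phi_v^{1/g}\deg v\ll h$. The $O(\sqrt h)$ places of degree at most $\frac12\log_qh$ each have $\log\phi_v\ll\log h$. The others have $\log\phi_v\ll\phi_v^{1/g}\deg v/\log h$.
\end{proof}

\section{Points of small height and regulators}

\subsection{Counting points of small height}\label{sec:small}

We keep the notation of \S\ref{sec:fourier}. The first step is that most sections are small at rational points, at each place of bad reduction.

\begin{lemma}\label{lem:local}
Let $\ff_v>0$, $\Theta\ge1$ and $k\ge(2D\Theta)^{C_1}$, with $C_1$ a large constant. There is a subspace $W\subset H^0(B_{\overline{F_v}},L^k)$ of codimension at most $k^d/(2\,d!)$ such that
\[\|s(P)\|_w\le\exp(-\Theta\ff_v)\,\|s\|_w\]
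for all $s\in W$ and all $P\in B(F_v)$ that reduce into $G$.
\end{lemma}

\begin{proof}
In case (S), let $W$ be defined by $s_u=0$ for all $u$ with $\epsilon_w|u|^2\le2k\Theta\ff_v$. The inequality follows from \eqref{eq:fourier}. Nonzero vectors of $X$ have length at least $1/D$, so there are $\ll(D^2k\Theta)^{\rho/2}$ such $u$. Each imposes at most $Dk^{d-\rho}$ conditions. Since $\rho\ge1$, the codimension is $\ll D^{g+1}\Theta^{g/2}k^{d-1/2}$.

In case (R) we first find sections $s,s'$ of $L$ over $F'_w$, with $\|s\|_G=\|s'\|_G=1$, such that $\gamma$ moves the function $s'/s$ on $G$. Suppose $u$ is the unique shortest vector of $u+Y$. By \S\ref{sec:fourier}, every section of $L_0\otimes E_u$ on the special fibre of $B_0$ is then the reduction of a section of $L$. This applies to $u=0$, and to $u=y/4$ for the Voronoi relevant vectors $y\in Y$, which span $X_\R$. If $\gamma$ acts nontrivially on the special fibre of $B_0$, we use $u=0$ and the very ampleness of $L_0$. Otherwise $\gamma$, having finite order, acts nontrivially on $X$. It then moves one of the vectors $u=y/4$, and we take $s'/s$ of weight $u$.

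Put $\xi=s\,\gamma(s')-s'\gamma(s)$. This section of $L^2$ has $\|\xi\|_G=1$. Let $P\in B(F_v)$ reduce into $G$. If $s(P)s'(P)=0$, then $\xi(P)=0$. Otherwise we may assume by symmetry that $z=s'(P)/s(P)$ lies in $\OO_w$. Then $\xi(P)=s(P)\gamma(s(P))(\gamma z-z)$, so
\[\|\xi(P)\|_w\le|\pi_w|^{i+1}\le\exp(-c_1\ff_v)\]
for a constant $c_1>0$. Take $W=\xi^jH^0(L^{k-2j})$ with $j=\lceil\Theta/c_1\rceil$. The inequality holds because $\|\cdot\|_G$ is multiplicative and at most $\|\cdot\|_w$. The codimension is $Dk^d-D(k-2j)^d\ll D\Theta k^{d-1}$.
\end{proof}

When $b(B)>0$, put $\kappa=2+h/b(B)$.

\begin{lemma}\label{lem:hyper}
Let $b(B)>0$. There are an integer $k\le(D\kappa)^{O(1)}$ and a nonzero section of $L^k$ on $B_{\overline F}$ with the following property. It vanishes at every $P\in B(K)$ which has $\hat h(P)\le h/k$ and reduces into $G$ at every place of $F'$.
\end{lemma}

\begin{proof}
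Take $\Theta=(2C_0+4)\kappa$, and choose $k$ as in both Lemma \ref{lem:sections} and Lemma \ref{lem:local}. Since $L$ is very ample, the sections of $L^k$ on $A$ restrict to a space of dimension at least $m=\lceil k^d/d!\rceil$ on $B$. Choose $s_1,\dots,s_m$, independent on $B$, with $\hgt(s_i)\le C_0h$. If the lemma fails, then $\Delta=\det(s_i(P_j))\neq0$ for some points $P_1,\dots,P_m$ as in the statement.

At each place $w$ we have
\[
\|\Delta\|_w\le\exp(-\Theta\ff_vm/2)\prod_i\|s_i\|_w .
\]
This is clear if $\ff_v=0$. Otherwise, scale the $s_i$ to have norm $1$. The module that their restrictions span over the valuation ring has a basis with at least $m/2$ elements in $W$, and we compute $\Delta$ in this basis. Summing over $w$ gives
\[
mh\ge k\sum_j\hat h(P_j)=-\sum_w\log\|\Delta\|_w\ge m\bigl(\Theta b(B)/2-C_0h\bigr)\ge2mh,
\]
which is absurd.
\end{proof}

Next is the zero estimate of Masser--W\"ustholz and Philippon \cite{Phi}, without multiplicities. Its proof works in any characteristic. We write $\Sigma(j)$ for the set of sums of $j$ elements of $\Sigma$, with $\Sigma(0)=\{0\}$.

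\begin{lemma}\label{lem:zero}
Let $0\in\Sigma\subset B(K)$, and suppose that a nonzero section of $L^k$ on $B$ vanishes on $\Sigma(d)$. Then there is an abelian subvariety $B'\subsetneq B$, defined over $K$, such that $h^0(B',L)$ and the number of cosets of $B'$ meeting $\Sigma$ are both at most $(2kD)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $Z$ be the zero set, and put $Z_j=\bigcap_{x\in\Sigma(j)}(Z-x)$. The sets $Z_0\supset\dots\supset Z_d$ contain $0$ and have dimension less than $d$. So $Z_j$ and $Z_{j+1}$ have the same dimension for some $j$. Let $V$ be a component of $Z_{j+1}$ of that dimension.

The set $\{x:V+x\subset Z_j\}$ contains $\Sigma$. It is a finite union of cosets of the reduced identity component $B_1\ne B$ of the stabilizer of $V$. It is also an intersection of translates of $Z$. By B\'ezout's inequality, the number of these cosets times $\deg B_1$ is at most $k^d\deg B$.

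Now $B_1$ is defined over $K'$. Let $B_2$ be the intersection of its $O(1)$ conjugates, and $B'$ the reduced identity component of $B_2$. Two $K$-points congruent modulo $B_1$ are congruent modulo $B_2$. By B\'ezout again, the degrees of the components of $B_2$ have sum at most $(\deg B_1)^{O(1)}$.
\end{proof}

\begin{theorem}\label{thm:count}
The number of $P\in\Lambda$ with $\hat h(P)\le h$ is at most $\exp(O(h/\log h))$.
\end{theorem}

\begin{proof}
Let $n(B)$ be the number of these points that lie in $B$, and let $r_B$ be the rank of $B(K)$. Suppose $b(B)>0$. Take $k$ from Lemma \ref{lem:hyper}, and put $\varepsilon=1/(4dD^2\sqrt k)$ and
\[\Sigma_0=\{P\in\Lambda\cap B(K):\hat h(P)\le4\varepsilon^2h\}.\]
Covering the ball of radius $\sqrt h$ in $B(K)\otimes\R$ by balls of radius $\varepsilon\sqrt h$ gives $n(B)\le(3/\varepsilon)^{r_B}|\Sigma_0|$.

The polarization of $B$ has degree $D^2$, so some homomorphism $A\to B$ restricts to $[D^2]$ on $B$. Hence the points of $\Sigma=D^2\Sigma_0$ reduce into $G$ at every place. The points of $\Sigma(d)$ have height at most $h/k$. Lemmas \ref{lem:hyper} and \ref{lem:zero} give $B'\subsetneq B$ such that $\Sigma$, and hence also $\Sigma_0$, meets at most $(D\kappa)^{O(1)}$ cosets of $B'$. Two points of $\Sigma_0$ in one coset differ by a point counted by $n(B')$. Thus
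\[
n(B)\le(D\kappa)^{O(r_B+1)}\,n(B'),\qquad h^0(B',L)\le(D\kappa)^{O(1)}.
\]

Start from $B=A$, where $D=4^g$, and repeat until $b(B)=0$. This takes at most $g$ steps. Since $\kappa$ does not decrease, $D\le\kappa^{O(1)}$ at each step. With $b=b(B)\ll h$, Proposition \ref{prop:analytic} and \eqref{eq:deg} give
\[
(r_B+1)\log\kappa\ll\frac{b}{\log(b+1)}\log\Bigl(2+\frac hb\Bigr)\ll\frac h{\log h}.
\]
The last subvariety has rank $0$ by \eqref{eq:deg}, and its torsion is bounded by Proposition \ref{prop:bounds}.
\end{proof}

\begin{corollary}\label{cor:reg}
If $A(K)$ has rank $r$, then $\log\Reg(A)\ge r\log\log h-O(h/\log h)$.
\end{corollary}

\begin{proof}
Assume $r\ge1$, and let $V_r$ be the volume of the unit ball in $\R^r$. By van der Corput's form of Minkowski's theorem, the number of points in Theorem \ref{thm:count} is at least $V_r(\sqrt h/2)^r/\covol(\Lambda)$. Moreover $\covol(\Lambda)^2\le2^r\Reg(A)[A(K):\Lambda]^2$. With Proposition \ref{prop:bounds} we get
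\[\log\Reg(A)\ge r\log(h/r)-O(r+h/\log h),\]
and $r\ll h/\log h$ by Proposition \ref{prop:analytic}.
\end{proof}

\subsection{Regulators of elliptic curves}

For elliptic curves we need a good numerical constant. We combine the averaging of local heights from \cite{HS} with Blichfeldt's packing argument, applied to two lattices. See \cite{AHP} for earlier lower bounds on regulators.

\begin{proposition}\label{prop:regE}
Let $E/K$ be an elliptic curve of rank $r\ge1$. Put $b=b(E)$ and $h=\max(h(E),3)$. Then
\[\tau(E)\Reg(E)\ge h^{-O(1)}\Bigl(\frac{\pi e}{6}\cdot\frac br\Bigr)^r.\]
\end{proposition}

\begin{proof}
We have $r\le b\ll h$, and $E$ is nonconstant. Let $v$ run over the places of $F$, and let $\Delta_v$ be the valuation of the minimal discriminant. For $P\ne0$, Shioda's formula \cite{Shi} gives
\[\langle P,P\rangle\ge\sum_v\bigl(\Delta_v/6-\operatorname{contr}_v(P)\bigr),\]
where $\operatorname{contr}_v$ is a function on the component group that vanishes at $0$. Let $\bar c_v$ be its mean. For type $I_m$ we have $\operatorname{contr}_v(j)=j(m-j)/m$, so $\ff_v=1$, $\Delta_v=m$ and $\Delta_v-6\bar c_v=1/m$. For types $II$ and $II^*$ we have $\bar c_v=0$. For the other additive types, $\ff=\ff_v\ge2$ and Ogg's formula gives
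\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
 & III & IV & I_m^* & IV^* & III^*\\ \hline
\operatorname{contr}_v\text{ off }0 & \frac12 & \frac23,\frac23 & 1,\,1+\frac m4,\,1+\frac m4 & \frac43,\frac43 & \frac32\\
\Delta_v & \ff+1 & \ff+2 & \ff+m+4 & \ff+6 & \ff+7\\
\Delta_v-6\bar c_v & \ff-\frac12 & \ff-\frac23 & \ff-\frac12+\frac m4 & \ff+\frac23 & \ff+\frac52
\end{array}
\]
In every case $\Delta_v(\Delta_v-6\bar c_v)\ge\ff_v^2$. Also, in every case the Fourier coefficients of $\operatorname{contr}_v$ at nontrivial characters are negative. Hence $\sum_{i,j}\operatorname{contr}_v(P_i-P_j)\le n^2\bar c_v$ for any $n$ points.

Put $\beta_0=\sum\Delta_v/6=2h(E)$ and $\beta_1=\sum(\Delta_v/6-\bar c_v)$. By Cauchy--Schwarz, $\beta_0\beta_1\ge b^2/36$. Let $\Lambda_1=E(K)$, and let $\Lambda_0$ be the subgroup of points in the identity component at every $v$. For $a\in\{0,1\}$, any $n$ distinct points of $\Lambda_a$ lying in a ball of radius $R_a$ in $E(K)\otimes\R$ satisfy
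\[
n^2\beta_a-n\beta_0\le\sum_{i,j}\langle P_i-P_j,P_i-P_j\rangle\le2n^2R_a^2 .
\]
For $2R_a^2=\beta_ar/(r+1)$ this gives $n\le(r+1)\beta_0/\beta_a\le h^{O(1)}$. Averaging over the centre of the ball yields $\covol(\Lambda_a)\ge h^{-O(1)}V_rR_a^r$. Since $[\Lambda_1:\Lambda_0]\le\tau(E)$,
\[
\tau(E)\Reg(E)\ge\covol(\Lambda_0)\covol(\Lambda_1)\ge h^{-O(1)}V_r^2\,(b/12)^r.
\]
Stirling's formula gives $V_r^2\gg r^{-1}(2\pi e/r)^r$, which concludes the proof.
\end{proof}

\section{Large Tate--Shafarevich groups}

\subsection{Upper bounds}

\begin{theorem}\label{thm:upper}
Let $A/K$ have dimension $g$, rank $r$ and finite $\Sha(A)$. Put $h=\max(h(A),3)$ and $N=N(A)$.
\begin{enumerate}
\item[(i)] We have $\log|\Sha(A)|\le\log H(A)+O(h/\log h)$.
\item[(ii)] As $N\to\infty$,
\[
\log|\Sha(A)|\le\log H(A)+\Bigl(\frac{\log2}2+o(1)\Bigr)\frac{\log N}{\log\log N}+O(\log h+r\log\log\log N).
\]
If $g=1$, the term $r\log\log\log N$ can be omitted.
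\end{enumerate}
\end{theorem}

\begin{proof}
By Zarhin's trick, $Z=(A\times A^\vee)^4$ is principally polarized. By duality, all terms of \eqref{eq:BSD} other than $H$ are the same for $A$ and $A^\vee$, so $H$ is too. Thus $H(Z)=H(A)^8$ and $|\Sha(Z)|=|\Sha(A)|^8$. Proposition \ref{prop:bounds}, applied to $Z$, bounds the torsion of $A$ and $A^\vee$. So \eqref{eq:BSD} gives
\begin{equation}\label{eq:final}
\log|\Sha(A)|\le\log H(A)+\log L^*(A)-\log\bigl(\tau(A)\Reg(A)\bigr)+O(\log h).
\end{equation}

For (i) we may replace $A$ by $Z$. Apply Proposition \ref{prop:analytic} with $b$ a large constant multiple of $h$. Since $r\ll h/\log h$, it gives $\log L^*(A)\le r\log\log h+O(h/\log h)$. Corollary \ref{cor:reg} cancels the first term.

For (ii) apply Proposition \ref{prop:analytic} with $b=b(A)$. Then $b/M\sim\log N/(2\log\log N)$ and $\log M\ll\log\log\log N$. We have $\tau(A)\Reg(A)\ge1$, because the height pairing is integral on points in the identity components \cite[\S3]{U19}. Inserting this in \eqref{eq:final} gives the estimate. If $g=1$ and $r\ge1$, use Proposition \ref{prop:regE} instead. Since $b/r\ge(1-o(1))M$ and $\pi e/6>1$, it gives $\log(\tau(A)\Reg(A))\ge r\log M-O(\log h)$.
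\end{proof}

\subsection{The groups $\Sha(A_n)$}

\begin{theorem}\label{thm:lower}
As $n\to\infty$ we have $\log H(A_n)\asymp\log N(A_n)\asymp q^n$, and
\[
\log\frac{|\Sha(A_n)|}{H(A_n)}=\nu_n\log2+O(n)=\Bigl(\frac{\log2}{\mu}+o(1)\Bigr)\frac{\log N(A_n)}{\log\log N(A_n)}.
\]
\end{theorem}

\begin{proof}
We have $b(A_n)=Q+O(1)$ by Theorem \ref{thm:L}, and $b(A_n)\ll h(A_n)\ll Q$ by Propositions \ref{prop:bounds} and \ref{prop:inv}. The regulator is $1$, and $\log|A_n(K)_\tor|\ll n$ by Proposition \ref{prop:bounds}.

It remains to show that $\log c_v(A_n)\ll n$ at the $O(1)$ exceptional places of Proposition \ref{prop:inv}. Let $\Phi_v$ be the geometric component group of $J_n$, and use the notation of \S\ref{sec:height} for $J_n$. The kernel of $\Phi_v\to\Phi_w$ is killed by $[F':F]$ \cite[Theorem 1]{ELL}, and $|\Phi_w|\ll Q^g$ by Lemma \ref{lem:phi}. The component group of the Jacobian of a curve of genus $g$ with a rational point has $O_g(1)$ generators; see \cite[Theorem 1.16]{AW} for $g\ge2$, and the Kodaira--N\'eron classification for $g=1$. Hence $|\Phi_v|\le Q^{O(1)}$. For odd $p$, the isogeny $J_n\to A_n$ divides $[2]$, so $c_v(A_n)\le2^{2g}|\Phi_v|$.

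Now \eqref{eq:BSD} and Theorem \ref{thm:L} give the first equality. The second follows from Lemma \ref{lem:orbits}, since $\log N(A_n)/\log\log N(A_n)\sim Q/n$.
\end{proof}

For large $n$ the $A_n$ have distinct conductors, so they are pairwise non-isogenous. Together with Proposition \ref{prop:end}, this proves Theorem \ref{thm:main}. It also proves Theorem \ref{thm:sharp} when $(p,g)\ne(2,1)$. The following remark settles the remaining case.

\begin{remark}
Let $p=2$ and consider the isotrivial elliptic curves
\[y^2+y=x^3+x+tx+t^Q(x+1).\]
They have good reduction away from $\infty$, and $c_\infty\le4$. Their height is $O(Q)$, as in Proposition \ref{prop:inv}. The proofs of Lemma \ref{lem:orbits} and Theorem \ref{thm:L} apply with $f=x^3+x$ and $\sigma(x)=x+1$. So the formula of Theorem \ref{thm:lower} holds for these curves with $\mu=2$.
\end{remark}

\subsection{De Weger's conjecture}

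\begin{proof}[Proof of Corollary \ref{cor:deweger}]
If $j(E)\notin K^p$, Szpiro's inequality \cite{GS,PS} gives $H(E)\le N(E)^{1/2}$. Theorem \ref{thm:upper}(ii) then shows that the upper limit is at most $\frac12\log2$.

Conversely, take $g=1$ in case (I). Then $J_n$ is the curve $y^2=x(x-t)(x+t^Q)$, and $A_n$ is its quotient by the point $(-t^Q,0)$, namely
\[A_n:\ y^2=x^3+(4t^Q+2t)x^2+t^2x.\]
The discriminant is $2^8t^{Q+5}(t^{Q-1}+1)$. So $j(A_n)$ has simple poles and is not a $p$-th power. The equation is minimal at all finite places, and the degrees of its coefficients give $h(A_n)=(Q+1)/2$. Theorem \ref{thm:L} and \eqref{eq:deg} give $b(A_n)=Q+3$. Hence $H(A_n)=q^{-1}N(A_n)^{1/2}$, and Theorem \ref{thm:lower} concludes the proof.
\end{proof}

\end{document}
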